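\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\lm}{\lambda}
\newcommand{\vk}{\kappa}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ind}{ind}

\title{A semilinear approach to the shortening-straightening flow\\ of planar curves with infinite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steepest descent flow of length plus total squared curvature for planar curves of infinite length. Novaga and Okabe proved that this flow exists for all time and subconverges to a straight line or a borderline elastica. We give a short, self-contained proof of their theorem. As a function of arc length, the curvature solves a semilinear equation whose nonlinearity grows only linearly in the $H^2$ norm once the $L^2$ norm is controlled. The direction energy used by Miura and Rupp provides this control. Duhamel's formula then bounds all derivatives uniformly in time, with no energy estimate of higher order.
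\end{abstract}

\section{Introduction}

Most of the literature on steepest descent flows of curves concerns curves of finite length. Classical examples are the shortening flow (\cite{GH}, \cite{Gr}) and the straightening flows (\cite{LS}, \cite{Wen}); see also the survey \cite{MPP}. This paper deals with the flow that combines the two effects, for curves whose length is infinite.

For a planar curve $\gm$, denote by $s$ the arc length, by $\nu$ the unit tangent rotated by $\pi/2$, and by $\vk$ the curvature, so that $\pd_s^2\gm=\vk\nu$. Fix a real number $\lm\neq0$ and put
\begin{equation}
E(\gm)=\lm^2\mathcal L(\gm)+\mathcal E(\gm),\qquad
\mathcal L(\gm)=\int_\gm ds,\qquad \mathcal E(\gm)=\int_\gm\vk^2\,ds.
\end{equation}
The shortening-straightening flow, also known as the elastic flow, is the $L^2$ gradient flow of $E$. Its initial value problem reads
\begin{equation}\label{SS}\tag{SS}
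\pd_t\gm=(-2\pd_s^2\vk-\vk^3+\lm^2\vk)\,\nu,\qquad \gm(x,0)=\gm_0(x).
\end{equation}

For closed curves, global solutions were obtained by Polden \cite{Po} in the plane and by Dziuk, Kuwert and Sch\"atzle \cite{DKS} in $\R^n$. For curves of infinite length, we know of two proofs of long time existence and subconvergence. Novaga and Okabe \cite{NO} solve boundary value problems for truncated curves, estimate all derivatives of the curvature and of the velocity, and remove the truncation by compactness. Miura and Rupp \cite{MR} replace $\mathcal L$ by the \emph{direction energy}
\[
\mathcal D(\gm)=\frac12\int_\gm|\pd_s\gm-(1,0)|^2\,ds,
\]
which has the same first variation and can be finite; it had been applied to stationary problems in \cite{Mi} and \cite{MW}. They also prove uniqueness and show that the limits have horizontal ends. Their theorem holds in every codimension, and asks only that the derivatives of the initial curvature be bounded. Its proof combines local well-posedness for a quasilinear parabolic system on the line, cut-off energy identities, weighted Gagliardo--Nirenberg inequalities, and localized estimates of every order.

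Our aim is a simpler proof of the theorem of Novaga and Okabe; we do not treat the more general setting of \cite{MR}. In \cite{NO} the initial curve $\gm_0=(\phi_0,\psi_0):\R\to\R^2$ is smooth, may intersect itself, and satisfies
\begin{gather}
|\gm_0'|\equiv1,\qquad \pd_x^m\vk_0\in L^2(\R)\quad\text{for all }m\ge0,\label{A1}\\
\lim_{x\to\pm\infty}\phi_0(x)=\pm\infty,\qquad \lim_{|x|\to\infty}\phi_0'(x)=1,\label{A2}\\
\psi_0(x)=O(|x|^{-\alpha})\ \text{ as }|x|\to\infty\ \text{ for some }\alpha>\tfrac12,\qquad \psi_0'\in L^2(\R),\label{A3}
\end{gather}
where $\vk_0$ is its curvature. Outside a compact set we have $0\le\phi_0'\le1$, and there $|\gm_0'-(1,0)|^2=2(1-\phi_0')\le2(\psi_0')^2$. Hence \eqref{A1}--\eqref{A3} imply the following condition, which is all that we use:
\begin{equation}\label{H}\tag{H}
\gm_0\text{ satisfies \eqref{A1}},\qquad \mathcal D(\gm_0)<\infty.
\end{equation}

\begin{thm}\label{main}
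Assume \eqref{A1}--\eqref{A3}, or merely \eqref{H}. Then \eqref{SS} has a smooth solution $\gm:\R\times[0,\infty)\to\R^2$. For any times $t_j\to\infty$ and any points $p_j=\gm(x_j,t_j)$, the curves $\gm(\cdot,t_j)-p_j$, parametrized by arc length from $x_j$, have a subsequence converging in $C^\infty_{\rm loc}(\R)$ to a smooth curve $\hat\gm:\R\to\R^2$. The limit satisfies $\mathcal E(\hat\gm)<\infty$, and its curvature solves
\begin{equation}\label{EL}
2\pd_s^2\hat\vk+\hat\vk^3-\lm^2\hat\vk=0.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{NO}. We also prove the refinements in \cite[Theorems 3.1--3.3]{NO}, which concern uniform bounds, the ends of the curve, the classification of the limits, and curves with nonzero index.

In both earlier proofs the difficult part is to construct a solution of a quasilinear system on the line and to estimate its derivatives of all orders. We avoid this by taking as the unknown the curvature $k$ as a function of arc length. An infinite curve has no closing condition and no total length to keep track of, so $k$ solves a single equation with constant principal part,
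\[
\pd_tk+(2\pd_s^4+1)k=F(k).
\]
The term $F$ is nonlocal, but it is a polynomial, and it satisfies
\[
\|F(k)\|_{H^{-1}}\le C(1+\|k\|_{L^2})^4\|k\|_{H^2}.
\]
This estimate loses three derivatives, whereas Duhamel's formula gains almost four. A bound for $\|k\|_{L^2}$ therefore gives bounds for all derivatives. The same formula gives short time existence.

The bound for $\|k\|_{L^2}$ comes from the monotonicity of $\mathcal E+\lm^2\mathcal D$, which is the idea of Miura and Rupp. Choosing the tangential velocity so as to preserve the arc length parameter is a classical device; see Goldstein and Petrich \cite{GP} and Hou, Lowengrub and Shelley \cite{HLS}. Curvature equations for inextensible filaments have been solved by Duhamel's formula in \cite{MO} and \cite{Zh}, and the fixed point and bootstrap arguments below are the usual ones for semilinear equations \cite{He}. Our contribution is to show that this reduction, together with the estimate of $F$ above, makes the quasilinear theory, the cut-offs and the higher order energy estimates unnecessary. No result of the papers cited is used in the proofs.

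In Section \ref{sec-k} we solve the equation for the curvature and show that the normal velocity tends to zero. In Section \ref{sec-curve} we recover the curve (Theorem \ref{thm-exist}), prove subconvergence and classify the limits (Theorem \ref{thm-conv}), and treat curves with nonzero index (Theorem \ref{thm-index}).

\section{Semilinear problem for the curvature}\label{sec-k}

From now on we assume \eqref{H} and identify $\R^2$ with $\mathbb C$. A prime denotes the derivative in the space variable. We write $\|\cdot\|$ for the norm of $L^2=L^2(\R)$, and set
\[
\|f\|_{H^r}=\|(1+\xi^2)^{r/2}\hat f\|,\qquad
\|f\|_{r,T}=\max_{0\le t\le T}\|f(t)\|_{H^r}\qquad(r\in\R),
\]
where $\hat f$ is the unitary Fourier transform. The space $C_b^j$ consists of the $C^j$ functions whose derivatives of order $0,\dots,j$ are bounded. Constants $C$ never depend on $t$ or $T$.

For a real function $k\in H^2$, define
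\begin{equation}\label{VW}
V=-2k''-k^3+\lm^2k,\qquad W(s)=\int_0^s kV.
\end{equation}
These will be the normal and tangential velocities of the curve parametrized by arc length. We study the problem
\begin{equation}\label{K}\tag{K}
\pd_tk=(V'+Wk)',\qquad k(\cdot,0)=\vk_0.
\end{equation}
This section is devoted to the next theorem.

\begin{thm}\label{thm-k}
Problem \eqref{K} has a solution $k$ that belongs to $C^\infty([0,\infty);H^m)$ for every $m$ and satisfies
\begin{gather}
\sup_{t\ge0}\|k(t)\|_{H^m}<\infty\quad\text{for every }m,\label{bound}\\
\|V(t)\|\to0\quad\text{as }t\to\infty.\label{decay}
\end{gather}
\end{thm}

\subsection{Short time existence}

The equation in \eqref{K} is the same as $\pd_tk+Ak=F(k)$, where
\begin{equation}\label{F}
A=2\pd_s^4+1,\qquad F(k)=k+(\lm^2k'-3k^2k'+Wk)'.
\end{equation}
By a \emph{polynomial} between Banach spaces we mean a finite sum of maps $k\mapsto B(k,\dots,k)$ with $B$ bounded and multilinear. Such a map is smooth, and it is bounded and Lipschitz on bounded sets.

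\begin{lem}\label{lem-F}
For each integer $m\ge2$, the maps $V,F:H^m\to H^{m-2}$ and $W:H^m\to C_b^{m-2}$ are polynomials. Moreover, for $k\in H^2$,
\begin{equation}\label{key}
\|F(k)\|_{H^{-1}}\le C(1+\|k\|)^4\|k\|_{H^2}.
\end{equation}
\end{lem}

\begin{proof}
Recall that $H^m$ is an algebra, that $H^{j+1}\subset C_b^j$, and that multiplication is bounded from $C_b^j\times H^j$ to $H^j$. This gives the claim for $V$. The claim for $W$ follows from $\|W\|_{L^\infty}\le\|k\|\,\|V\|$ and $W'=kV\in H^{m-2}$. The claim for $F$ then follows from
\[
F(k)=k+\lm^2k''-(k^3)''+k^2V+Wk'.
\]
Next, the elementary inequalities $\|k\|_{L^\infty}^2\le\|k\|\,\|k'\|$ and $\|k'\|^2\le\|k\|\,\|k''\|$ give
\[
\|k^3\|\le\|k\|^2\|k'\|,\qquad \|k^2k'\|\le\|k\|\,\|k'\|^2\le\|k\|^2\|k''\|.
\]
By the first of these,
\[
\|Wk\|\le\|k\|^2\|V\|\le C\|k\|^2(1+\|k\|^2)\|k\|_{H^2}.
\]
Since $\|f'\|_{H^{-1}}\le\|f\|$, we obtain \eqref{key} from \eqref{F}.
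\end{proof}

Let $e^{-tA}$ be the Fourier multiplier with symbol $e^{-t(2\xi^4+1)}$. It is a strongly continuous semigroup of contractions on every $H^r$. Put
\[
\mathcal Gf(t)=\int_0^te^{-\tau A}f(t-\tau)\,d\tau.
\]

\begin{lem}\label{lem-G}
If $f\in C([0,T];H^r)$, then $\mathcal Gf\in C([0,T];H^{r+7/2})$ and
\[
\|\mathcal Gf\|_{r+7/2,T}\le C\min\{1,T^{1/8}\}\,\|f\|_{r,T}.
\]
\end{lem}

\begin{proof}
With $a=2\xi^4+1$ we have $a\ge1$ and $(1+\xi^2)^2\le2a$, so
\[
(1+\xi^2)^{7/4}e^{-\tau a}\le(2a)^{7/8}e^{-\tau a/2}e^{-\tau/2}\le C\tau^{-7/8}e^{-\tau/2}.
\]
The right side thus bounds the norm of $e^{-\tau A}:H^r\to H^{r+7/2}$. Integration in $\tau$ gives the estimate, and dominated convergence gives the continuity.
\end{proof}

We solve \eqref{K} in the integral form
\begin{equation}\label{duhamel}
k(t)=e^{-tA}\vk_0+\mathcal G[F(k)](t).
\end{equation}

\begin{lem}\label{lem-local}
Equation \eqref{duhamel} has a unique maximal solution $k\in C([0,T_*);H^2)$, and $T_*=\infty$ if $\|k(t)\|_{H^2}$ is bounded. This solution belongs to $C^\infty([0,T_*);H^m)$ for every $m$ and solves \eqref{K}. For $T<T_*$ and integers $m\ge2$,
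\begin{equation}\label{boot}
\|k\|_{m+1,T}\le\|\vk_0\|_{H^{m+1}}+C\|F(k)\|_{m-2,T}.
\end{equation}
\end{lem}

\begin{proof}
Consider any initial value with $H^2$ norm at most $R$. The map $F:H^2\to L^2$ is bounded and Lipschitz on bounded sets. By Lemma \ref{lem-G} with $r=0$, the right side of \eqref{duhamel} is therefore a contraction of the closed ball of radius $R+1$ in $C([0,T];H^2)$, provided $T$ is small in terms of $R$. The same estimate shows that any two solutions agree for a short time. Restarting the equation yields a unique maximal solution. The time step depends only on $R$, so this solution is global if it is bounded in $H^2$.

If $k\in C([0,T];H^m)$ with $m\ge2$, then $F(k)\in C([0,T];H^{m-2})$. Lemma \ref{lem-G} and \eqref{duhamel} give $k\in C([0,T];H^{m+1})$ together with \eqref{boot}. By induction, $k$ and $F(k)$ are continuous with values in every $H^m$. We may then differentiate \eqref{duhamel} to get $\pd_tk=-Ak+F(k)$. As $F$ is a polynomial, this equation gives the smoothness in $t$.
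\end{proof}

\subsection{Long time existence}

Write $\gm_0'=e^{i\theta_0}$ with $\theta_0$ smooth, so that $\theta_0'=\vk_0$, and define
\begin{equation}\label{theta}
\theta(s,t)=\theta_0(s)+\int_0^t(V'+Wk)(s,\tau)\,d\tau.
\end{equation}
Then $\theta'=k$ by \eqref{K}, and $\theta-\theta_0\in C^\infty([0,T_*);H^m)$ for every $m$ by Lemma \ref{lem-F}. In these variables $\mathcal E+\lm^2\mathcal D$ becomes
\[
\tilde E(t)=\int_\R\bigl(k^2+\lm^2(1-\cos\theta)\bigr)\,ds=\|k\|^2+\frac{\lm^2}{2}\|e^{i\theta}-1\|^2,
\]
and $\tilde E(0)<\infty$ by \eqref{H}. The next lemma is the energy identity of \cite{MR}. In our setting it needs no cut-off.

\begin{lem}\label{lem-energy}
For $0\le t<T_*$ we have $e^{i\theta(s,t)}\to1$ as $|s|\to\infty$, and
\begin{equation}\label{energy}
\tilde E(t)+\int_0^t\|V(\tau)\|^2\,d\tau=\tilde E(0).
\end{equation}
\end{lem}

\begin{proof}
The function $e^{i\theta}-1$ lies in $L^2$ at $t=0$, and its time derivative $ie^{i\theta}\pd_t\theta$ is continuous with values in $L^2$. Hence it belongs to $C^1([0,T_*);L^2)$. Its space derivative $ike^{i\theta}$ also lies in $L^2$, so $e^{i\theta}\to1$ at infinity.

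Since $k,V\in H^2$ and $W$ is bounded, no boundary terms arise in the following integrations by parts. Using $W'=kV$, we find
\begin{align*}
\frac{d}{dt}\int k^2&=-2\int k'(V'+Wk)=\int\bigl(2k''V-W(k^2)'\bigr)=\int(2k''+k^3)V,\\
\frac{d}{dt}\int(1-\cos\theta)&=\int\bigl(V'\sin\theta+W(1-\cos\theta)'\bigr)\\
&=-\int\bigl(kV\cos\theta+kV(1-\cos\theta)\bigr)=-\int kV.
\end{align*}
Therefore $d\tilde E/dt=\int(2k''+k^3-\lm^2k)V=-\|V\|^2$.
\end{proof}

\begin{lem}\label{lem-global}
We have $T_*=\infty$, and \eqref{bound} holds.
\end{lem}

\begin{proof}
Fix $T<T_*$ and let $M=\|k\|_{5/2,T}$, which is finite by Lemma \ref{lem-local}. By \eqref{energy}, $\|k(t)\|^2\le\tilde E(0)$. H\"older's inequality on the Fourier side gives $\|k\|_{H^2}\le\|k\|^{1/5}\|k\|_{H^{5/2}}^{4/5}$. Applying Lemma \ref{lem-G} with $r=-1$ to \eqref{duhamel}, and then \eqref{key}, we obtain
\[
M-\|\vk_0\|_{H^{5/2}}\le C\|F(k)\|_{-1,T}\le C\|k\|_{2,T}\le CM^{4/5},
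\]
with constants depending only on $\lm$ and $\tilde E(0)$. Thus $M$ is bounded independently of $T$. It follows that $T_*=\infty$ and that \eqref{bound} holds for $m=2$.

If \eqref{bound} holds for some $m\ge2$, then $F(k(t))$ is bounded in $H^{m-2}$ by Lemma \ref{lem-F}, and \eqref{boot} gives \eqref{bound} for $m+1$.
\end{proof}

\subsection{Decay of the normal velocity}

\begin{proof}[Proof of Theorem \ref{thm-k}]
Only \eqref{decay} is left. By \eqref{bound}, $\pd_tk=-Ak+F(k)$ is bounded in $H^2$. Hence $V$ and $\pd_tV=(-2\pd_s^2-3k^2+\lm^2)\pd_tk$ are bounded in $L^2$, and $t\mapsto\|V(t)\|^2$ is Lipschitz on $[0,\infty)$. This function is also integrable by \eqref{energy}, so it tends to zero.
\end{proof}

\section{Flow of curves with infinite length}\label{sec-curve}

Let $k$, $V$, $W$ and $\theta$ be as in Section \ref{sec-k}. They are smooth on $\R\times[0,\infty)$, and $k$, $V$, $W$ are bounded there. A curve $\gm$ is called \emph{proper} if $|\gm(x)|\to\infty$ as $|x|\to\infty$.

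\begin{thm}\label{thm-exist}
Problem \eqref{SS} has a smooth solution $\gm:\R\times[0,\infty)\to\R^2$, consisting of proper immersed curves, with the following properties.
\begin{enumerate}
\item[\rm(i)] For each $m\ge0$, the norms $\|\pd_s^m\vk\|_{L^2(ds)}$ and $\|\pd_s^m\vk\|_{L^\infty}$ are bounded uniformly in $t\ge0$.
\item[\rm(ii)] For each $t\ge0$, we have $\gm(x,t)-\gm_0(x)\to0$ and $\pd_x\gm(x,t)\to(1,0)$ as $|x|\to\infty$. In particular, under \eqref{A3} the second components of $\gm$ and $\pd_x\gm$ tend to zero.
\end{enumerate}
\end{thm}

\begin{proof}
Define
\begin{equation}\label{Gamma}
\Gm(s,t)=\gm_0(s)+\int_0^t\bigl((W+iV)e^{i\theta}\bigr)(s,\tau)\,d\tau.
\end{equation}
By \eqref{VW} and \eqref{theta},
\[
\bigl((W+iV)e^{i\theta}\bigr)'=\bigl(W'-kV+i(V'+Wk)\bigr)e^{i\theta}=\pd_te^{i\theta},
\]
so that $\Gm'=e^{i\theta}$. Thus $\Gm(\cdot,t)$ is parametrized by arc length, with normal $ie^{i\theta}$ and curvature $k$. It is proper because $\Gm'\to1$ at infinity.

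To remove the tangential velocity, solve the ordinary differential equation
\begin{equation}\label{sigma}
\pd_t\sigma=-W(\sigma,t),\qquad\sigma(x,0)=x.
\end{equation}
Since $W$ is smooth and bounded, $\sigma$ exists and is smooth on $\R\times[0,\infty)$, and
\begin{equation}\label{sigma-x}
|\sigma(x,t)-x|\le Ct,\qquad
\pd_x\sigma(x,t)=\exp\Bigl(-\int_0^t(kV)(\sigma(x,\tau),\tau)\,d\tau\Bigr).
\end{equation}
Hence $\sigma(\cdot,t)$ is an increasing diffeomorphism of $\R$. The family $\gm(x,t)=\Gm(\sigma(x,t),t)$ starts from $\gm_0$ and satisfies
\begin{equation}\label{normal}
\pd_t\gm=\bigl((W+iV)e^{i\theta}-We^{i\theta}\bigr)(\sigma,t)=V(\sigma,t)\,\nu,
\end{equation}
which is \eqref{SS}.

Property (i) follows from \eqref{bound} and the embedding $H^1\subset L^\infty$. For (ii), note that $V(\sigma(x,\tau),\tau)$ is bounded and, for each $\tau$, tends to zero as $|x|\to\infty$. Dominated convergence in the time integral of \eqref{normal} and in \eqref{sigma-x} gives $\gm-\gm_0\to0$ and $\pd_x\sigma\to1$. Finally, $\pd_x\gm=e^{i\theta(\sigma,t)}\pd_x\sigma\to1$.
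\end{proof}

\begin{rem}\rm
Reversing the construction explains where \eqref{K} comes from, and shows that the solution is unique among smooth solutions whose norms in (i) are bounded on bounded time intervals. Let $\gm$ be such a solution, with normal velocity $v$. Then $\pd_t|\pd_x\gm|=-\vk v|\pd_x\gm|$, so $\sigma(x,t)=\int_0^x|\pd_x\gm|$ is a diffeomorphism of $\R$ for each $t$. Define $\Gm$, $\theta$ and $k$ by $\gm=\Gm(\sigma,t)$, $\Gm'=e^{i\theta}$ and $k=\theta'$. Differentiating $\sigma$ in $t$ gives \eqref{sigma}, and hence \eqref{Gamma}. Differentiation in $s$ then gives \eqref{theta} and \eqref{K}. By the assumed bounds and \eqref{K}, $k$ is locally Lipschitz in $t$ with values in every $H^m$, so it satisfies \eqref{duhamel}. Lemma \ref{lem-local} now determines $k$, and with it $\theta$, $\Gm$ and $\sigma$.
\end{rem}

The next theorem completes the proof of Theorem \ref{main}.

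\begin{thm}\label{thm-conv}
Let $\gm$ be the solution of Theorem \ref{thm-exist}, let $t_j\to\infty$, and let $p_j=\gm(x_j,t_j)$ with $x_j\in\R$ arbitrary. Then the curves $\gm(\cdot,t_j)-p_j$, parametrized by arc length from $x_j$, have a subsequence converging in $C^\infty_{\rm loc}(\R)$ to a proper curve $\hat\gm$ that satisfies $\mathcal E(\hat\gm)<\infty$ and \eqref{EL}. Either $\hat\gm$ is the straight line $\hat\gm(s)=(s,0)$, or it is a borderline elastica, that is,
\begin{equation}\label{sech}
\hat\vk(s)=\pm\sqrt2\,|\lm|\sech\frac{|\lm|(s-s_0)}{\sqrt2}\quad\text{for some }s_0\in\R.
\end{equation}
\end{thm}

\begin{proof}
With $s_j=\sigma(x_j,t_j)$, the curves in question are $\Gm_j(s)=\Gm(s+s_j,t_j)-p_j$. We have $\Gm_j(0)=0$ and $\Gm_j'=e^{i\theta(\cdot+s_j,t_j)}$. By \eqref{bound}, each derivative of $\Gm_j$ of positive order is bounded uniformly in $s$ and $j$. The Arzel\`a--Ascoli theorem gives a subsequence converging in $C^\infty_{\rm loc}(\R)$ to a unit speed curve $\hat\gm$, and along it $k(\cdot+s_j,t_j)\to\hat\vk$ in $C^\infty_{\rm loc}(\R)$. Fatou's lemma, applied to \eqref{bound}, \eqref{energy} and \eqref{decay}, yields
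\[
\hat\vk\in H^2,\qquad \hat\gm'-1\in L^2,\qquad \|2\hat\vk''+\hat\vk^3-\lm^2\hat\vk\|=0.
\]
This proves $\mathcal E(\hat\gm)<\infty$ and \eqref{EL}. Moreover $\hat\gm'-1\in H^1$, so $\hat\gm'\to1$ at infinity and $\hat\gm$ is proper.

If $\hat\vk\equiv0$, then $\hat\gm'\equiv1$ and $\hat\gm(s)=(s,0)$. Suppose that $\hat\vk\not\equiv0$. By \eqref{EL}, the quantity $(\hat\vk')^2+\hat\vk^4/4-\lm^2\hat\vk^2/2$ is constant, and the constant is zero because $\hat\vk\in H^2$. At a point $s_0$ where $|\hat\vk|$ attains its maximum, we therefore have $\hat\vk'(s_0)=0$ and $\hat\vk(s_0)=\pm\sqrt2\,|\lm|$. The right side of \eqref{sech} solves \eqref{EL} with the same data at $s_0$, so it equals $\hat\vk$.
\end{proof}

Following \cite{NO}, we call $\ind(\gm)=\int_\gm\vk\,ds$ the \emph{index} of $\gm$; the integral is understood as an improper one. To locate a loop we look, as in \cite{MR}, for a point where the tangent is directed to the left.

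\begin{thm}\label{thm-index}
The index of $\gm(\cdot,t)$ is well defined and independent of $t$. If $\ind(\gm_0)\neq0$, then for any $t_j\to\infty$ the points $p_j$ in Theorem \ref{thm-conv} can be chosen so that the limit is a borderline elastica.
\end{thm}

\begin{proof}
Since $e^{i\theta}\to1$ at infinity, $\theta(\cdot,t)$ has limits $\theta_\pm\in2\pi\mathbb Z$ as $s\to\pm\infty$, and the index equals $\theta_+-\theta_-$. These limits do not depend on $t$, because $\theta(\cdot,t)-\theta_0\in H^1$. If $\theta_+\neq\theta_-$, the intermediate value theorem provides $s_j$ with $e^{i\theta(s_j,t_j)}=-1$. For $p_j=\Gm(s_j,t_j)$, any limit $\hat\gm$ has $\hat\gm'(0)=-1$. It is thus not the line $(s,0)$, and by Theorem \ref{thm-conv} it is a borderline elastica.
\end{proof}

\end{document}
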